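\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\up}{\mathrm{UP}}
\newcommand{\ee}{\mathrm{E}}
\newcommand{\ue}{\mathrm{UE}}
\newcommand{\uexp}{\mathrm{UEXP}}
\newcommand{\ut}{\mathrm{UTIME}}
\newcommand{\At}{{\widetilde A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Eval}{\textsc{Eval}}
\newcommand{\Main}{\textsc{Main}}

\title{Unambiguous Computation: Time Hierarchies,\\
Algebrization, and Upward Separation}
\author{Claude}
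\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
No time hierarchy theorem is known within unambiguous polynomial time (UP).
We construct an oracle relative to which UP equals unambiguous \emph{linear}
time. The equality holds even if the UP machines may query a low-degree
extension of the oracle, so a hierarchy theorem for UP can neither relativize
nor algebrize. More generally, for every nondecreasing time-constructible
$t(n)\ge n^2$, we prove that the following are equivalent: (a)~some finite
iterate of $t$ is infinitely often at least $2^n$, (b)~unambiguous time $t$
differs from unambiguous linear time relative to every oracle, and (c)~this
separation algebrizes. Thus the classical padding argument is optimal among
algebrizing techniques.

Hartmanis, Immerman, and Sewelson proved that $\np-\p$ contains a sparse set
only if $\mathrm{NE}\ne\ee$. We prove that the analog for UP fails in a
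relativized world, even for sets whose census grows arbitrarily slowly.
\end{abstract}

\section{Introduction}

Among the first things one wants to know about a model of computation is
whether it can do more when it is given more time. Deterministic machines
can~\cite{HS65}, and so can nondeterministic
machines~\cite{Coo73,SFM78,Zak83}. Valiant's unambiguous
machines~\cite{Val76} lie between the two, but the proofs for their neighbors
do not apply to them. A machine that simulates all nondeterministic machines
becomes ambiguous as soon as it simulates an ambiguous one.

Hemaspaandra and Rothe~\cite{HR97} begin their study of UP with a list of
properties of NP that UP is not known to share. For most entries, such as the
existence of complete sets~\cite{HH88}, they can point to an oracle showing
that UP does not have the property robustly, i.e., in every relativized world.
Two entries are left open: whether unambiguous computation has nontrivial time
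hierarchy theorems, and whether UP displays upward separation. In this paper we
determine, for each of the two, exactly how much holds robustly.

Regarding time hierarchies, two kinds of positive results are known
(see~\cite{FS07} for a survey). The first is a padding argument, given by
Karpinski and Verbeek~\cite{KV87} for probabilistic time. It separates
unambiguous time $t$ from unambiguous linear time if $t$ is so large that
finitely many compositions of $t$ with itself reach an exponential. It says
nothing about polynomial or quasipolynomial~$t$. The second kind changes the
model by allowing advice. Following work on probabilistic
time~\cite{Bar02,FS04}, Fortnow, Santhanam, and Trevisan~\cite{FST05} obtained
a hierarchy for UP with $O(\log n\log\log n)$ bits of advice, and van Melkebeek
and Pervyshev~\cite{MP07} reduced the advice to one bit.\footnote{The
note~\cite{Note17} announces hierarchies without advice for semantic classes,
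but later work treats that problem as open (see, e.g., \cite{GLV25}). By our
results, no argument that covers UP can relativize.}
Negative results have been scarce. An oracle collapsing BPP to probabilistic
linear time was announced by Fortnow and Sipser and later
retracted~\cite{FS89}, and Rettinger and Verbeek~\cite{RV01} treated the case
of nonadaptive oracle access. We know of no published oracle of this kind for
unambiguous time.

In Section~\ref{sec:time}, we show that the padding argument is best possible.
Whenever it fails to apply to $t$, there is an oracle relative to which
unambiguous time $t$ equals unambiguous linear time. In one such world, no
polynomial increase of any constructible time bound gives unambiguous machines
more power. An oracle alone would leave room for arithmetization, which
underlies the hierarchies of~\cite{Bar02,FS04}. We therefore prove the collapse
in the algebraic oracle model of Aaronson and Wigderson~\cite{AW09}. It follows
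that algebrizing techniques cannot remove the last bit of advice from the
hierarchy for UP.

Regarding upward separation, $\np-\p$ contains sparse sets if and only if
$\mathrm{NE}\ne\ee$~\cite{HIS85}. Rao, Rothe, and Watanabe~\cite{RRW94} proved
the analog for FewP. Limits of the technique were found by
Allender~\cite{All91} for double exponential time, and by Hemaspaandra and
Jha~\cite{HJ95} for probabilistic classes. Section~\ref{sec:sparse} shows that
UP does not robustly display upward separation. The property holds for UP sets
with a bounded number of strings at each length, and it fails, relative to an
oracle, for every unbounded census bound.

\section{Notations}

Let $\Sigma=\{0,1\}$. We write $|x|$ for the length of a string and $\|X\|$ for
the cardinality of a set. The $k$-fold iterate of a function $t$ is $t^{(k)}$.
Logarithms are to base two. A \emph{tally} set is a subset of $1^*$, and $L$ is
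\emph{sparse} if $\|L^{\le n}\|$ is bounded by a polynomial in~$n$.

Machines are multitape Turing machines. A \emph{path} of an oracle machine
includes its nondeterministic choices and the answers it receives. A machine is
\emph{unambiguous} relative to $A$ if, with oracle $A$, it has at most one
accepting path on each input. Nothing is required for other oracles.
$\ut^A(t)$ is the class of sets accepted by such machines in time $O(t(n))$.
The classes $\up^A$, $\ue^A$, and $\uexp^A$ correspond to the time bounds
$n^{O(1)}$, $2^{O(n)}$, and $2^{n^{O(1)}}$, and $\ee^A$ is deterministic time
$2^{O(n)}$.

Following~\cite{AW09}, an \emph{extension} $\At$ of a set $A$ consists of an
$m$-variate polynomial over $\FF$ for each $m\ge1$ and each finite field $\FF$.
This polynomial agrees on $\Sigma^m$ with the characteristic function of $A$,
and its degree in each variable is bounded by a constant independent of $m$
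and~$\FF$. A separation $\mathcal C\not\subseteq\mathcal D$ \emph{algebrizes}
if $\mathcal C^\At\not\subseteq\mathcal D^A$ for all $A$ and all
extensions~$\At$.

A \emph{point} of \emph{arity} $m$ is either a string of length $m$ or a pair
$(\FF,y)$ with $y\in\FF^m-\Sigma^m$. Such a pair has \emph{type} $(m,\FF)$. An
extension gives each point a value. Fix a prefix-free binary encoding of points
in which each code is at least as long as the arity, and the code of a string
is computable in linear time. For a finite set $Y$ of points, $\len(Y)$ is the
total length of their codes. A machine queries $\At$ by writing the code of a
point and asking for a bit of its value. In this way $\At$ is itself an
ordinary oracle, and $\ut^A(n)\subseteq\ut^\At(n)$.

\section{Time Hierarchies for Unambiguous Computation}\label{sec:time}

The following theorem is our main result.

\begin{theorem}\label{t:main}
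Let $t$ be nondecreasing and time-constructible, with $t(n)\ge n^2$. The
following are equivalent.
\begin{enumerate}
\item There is a $k$ such that $t^{(k)}(n)\ge2^n$ for infinitely many $n$.
\item $\ut^A(t)\ne\ut^A(n)$ for every oracle $A$.
\item $\ut^\At(t)\not\subseteq\ut^A(n)$ for every oracle $A$ and every
extension $\At$ of $A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:main}
There is an oracle $A$ with an extension $\At$ such that
\[
\up^\At=\up^A=\ut^A(n).
\]
Moreover, relative to both $A$ and $\At$, we have $\ue=\uexp$, and
$\ut(u^k)=\ut(u)$ for every $k\ge1$ and every time-constructible $u(n)\ge n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to $t(n)=n^{\lceil\log n\rceil+2}$, whose iterates
are quasipolynomial. The second statement follows by padding, since every
quasipolynomial is eventually bounded by an iterate of~$t$.
\end{proof}

The proof of Theorem~\ref{t:main} needs two lemmas about polynomials. A
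\emph{world} $W$ is an extension, of degree at most two in each variable, of a
set that we denote by $A(W)$. For $z\in\Sigma^m$, let $\chi_z$ be the
multilinear polynomial that is $1$ at $z$ and $0$ elsewhere on $\Sigma^m$.

\begin{definition}
Let $Y$ be a finite set of points. For each type $(m,\FF)$, take the span of
the vectors $(\chi_z(y))_{z\in\Sigma^m}$, for $(\FF,y)\in Y$ of that type. Call
$z$ a \emph{pivot} if it is the lexicographically first nonzero position of a
vector in one of these spans. The set $D(Y)$ consists of all pivots and all
strings in~$Y$.
\end{definition}

Informally, the values on $Y$ reveal nothing about strings outside $D(Y)$. The
next lemma is the construction of Aaronson and
Wigderson~\cite[Section~4]{AW09}, with the exceptional strings chosen
canonically.

\begin{lemma}\label{l:flip}~
\begin{enumerate}
\item $D$ is monotone, and $D(Y\cup D(Y))=D(Y)$. Adding a point of arity $m$ to
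$Y$ adds at most one string to $D(Y)$, and that string has length~$m$.
\item Let $X$ be a set of strings disjoint from $D(Y)$. In any world, we can
reverse the membership of exactly the strings in $X$, without changing the
values on $Y$ or at any arity at which $X$ has no string.
\end{enumerate}
\end{lemma}

\begin{proof}
A space of dimension $d$ has exactly $d$ pivots, which gives the first part.
Let $z\notin D(Y)$ have length $m$, and fix $\FF$. The unit vector at $z$ is
outside the span for type $(m,\FF)$. By duality, some multilinear polynomial
$p$ has $p(z)=1$ and vanishes at the points of $Y$ of that type. The product
$p\chi_z$ also vanishes on $\Sigma^m-\{z\}$. Add or subtract this product, for
each $z\in X$ and each~$\FF$.
\end{proof}

\begin{definition}
A \emph{mask} of type $\tau=(m,\FF)$ is an $m$-variate polynomial over $\FF$,
of degree at most two in each variable, that vanishes on $\Sigma^m$. Evaluation
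at a point of type $\tau$ is a linear form on the masks. Let $E_\tau(Y)$ be the
span of the forms that come from $Y$. Finite sets $Y$ and $Y'$ are
\emph{independent over} $Z$ if
$E_\tau(Z\cup Y)\cap E_\tau(Z\cup Y')=E_\tau(Z)$ for every $\tau$. Let
\[
\rank(Y\mid Z)=\sum_\tau\bigl(\dim E_\tau(Z\cup Y)-\dim E_\tau(Z)\bigr).
\]
\end{definition}

Clearly $0\le\rank(Y\mid Z)\le\|Y\|$. If $Z\subseteq Z'$, then the dimension
formula gives $\rank(Y\mid Z')\le\rank(Y\mid Z)$, with equality exactly when
$Y$ and $Z'$ are independent over~$Z$.

\begin{lemma}\label{l:merge}
Let $Y$ and $Y'$ be independent over $Z$, and let the worlds $V$ and $V'$ agree
on $Z$. Suppose $A(V')-A(V)$ is disjoint from $D(Z\cup Y)$, and $A(V)-A(V')$ is
disjoint from $D(Z\cup Y')$. Then some world $V^*$ with
$A(V^*)=A(V)\cup A(V')$ agrees with $V$ on $Z\cup Y$, with $V'$ on $Z\cup Y'$,
and with both at every arity at which they coincide.
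\end{lemma}

\begin{proof}
By Lemma~\ref{l:flip}, we may add the missing strings to each world, so assume
$A(V)=A(V')$. For each type $\tau$, the difference $H=V'-V$ is a mask that
vanishes on $Z$. Consider the linear function that is zero on $E_\tau(Z\cup Y)$
and is $\lambda\mapsto\lambda(H)$ on $E_\tau(Z\cup Y')$. By independence it is
well defined on the sum of these spaces, so it has the form
$\lambda\mapsto\lambda(H^*)$ for some mask $H^*$. Take $H^*=0$ if $H=0$, and
let $V^*=V+H^*$.
\end{proof}

\medskip\noindent
\textbf{Proof of Theorem~\ref{t:main}.}\quad
That (1) implies (2) is the padding argument of~\cite{KV87}. Suppose
$\ut^A(t)=\ut^A(n)$. Padding and induction give $\ut^A(t^{(r)})=\ut^A(n)$ for
all~$r$. If $t^{(k)}(n)\ge2^n$ and $m=\lceil\sqrt n\,\rceil$, then
$t^{(k+1)}(m)\ge2^{(m-1)^2}$. On input $1^j0^{m-j}$, let a deterministic
machine spend $t^{(k+1)}(m)$ steps trying all paths of the $j$th clocked
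linear-time nondeterministic machine, and give the opposite answer if it
finishes. For each $j$ it finishes for infinitely many $m$. Its language is
thus in $\ut^A(t^{(k+1)})-\ut^A(n)$, a contradiction.

To see that (2) implies (3), apply (2) to the oracle $\At$.

From now on assume that (1) fails. We construct a world that refutes (3).

We first describe the idea. Each machine and input are given a block of strings
of linear length, and we put one string of the block into $A$ if the machine
accepts. A machine that tries to read its own blocks will be made ambiguous, as
in~\cite{Rac82,HH88}. A machine that cannot be made ambiguous will be decided
with few queries, by a version of the method of~\cite{BI87,HH90,Tar89}. The
obstacle is that a machine may legitimately read the blocks of earlier machines
on longer inputs. To preserve one of its paths, we must also preserve the paths
that account for the strings it sees, the paths that account for the strings
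\emph{they} see, and so on. We keep this process short by choosing the coding
strings and the polynomials at random. That a random low-degree extension
hides most of the underlying table has also been used for zero
knowledge~\cite{CFGS18}. Here the table in turn depends on the extension, and
Claim~\ref{cl:game} below deals with this circularity.

\paragraph{Machines and slots.}
Let $f=t^{(3)}$. Then $f(n)\ge t(n)^4\ge n^8$, and each iterate of $f$ is at
most $2^n$ for all large $n$. Let $M_1,M_2,\ldots$ be all nondeterministic
oracle machines with clocks $c\,t(n)+c$, $c\ge1$, modified so that a path on
input $x$ rejects if the set $Y$ of points it queries has $\len(Y)>f(|x|)$. The
modification affects finitely many inputs and preserves unambiguity. So it
suffices to put $L(M_i^\At)$ into $\ut^A(n)$ whenever $M_i$ is unambiguous
relative to $\At$. A path \emph{lies in} $Y$ if every point it queries is
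in~$Y$.

For $|x|=n$ and $1\le i\le n$, the \emph{slot} $(i,x)$ is the set
\[
\{1^i0^{n-i}xw \mid w\in\Sigma^{10n}\}.
\]
The slot and its strings have \emph{level} $i$ and \emph{order} $n$. Slots are
pairwise disjoint, and at most $4^n$ of them have order at most~$n$.

\paragraph{Parameters.}
Let $b_0$ be a sufficiently large constant. Let $N_0$ be sufficiently large,
with $f^{(b_0)}(n)\le2^n$ for all $n\ge N_0$, and let $N_{e+1}=f(N_e)$. Put
$b_{e+1}=b_e+1$ if $f^{(b_e+1)}(n)\le2^n$ for all $n\ge N_{e+1}$, and
$b_{e+1}=b_e$ otherwise. Then $b_e\to\infty$ and $N_{e+b_e}\le2^{N_e}$. Stage
$e$ of the construction uses
\begin{gather*}
N=N_e,\qquad N'=N_{e+1},\qquad J=\lfloor\tfrac12\log b_e\rfloor,\qquad
g=f^{(2J+2)},\\
s_i=N_{e+\lfloor b_e/2^i\rfloor},\qquad S_i=g(s_i),\qquad K_i=g(2S_i)
\qquad(1\le i\le J).
\end{gather*}
A superscript $+$ marks the corresponding objects of stage $e+1$.

\begin{fact}\label{f:par}~
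\begin{enumerate}
\item $J\le\log N$, $\;N'\le s_J\le\cdots\le s_1$, and $K_1^{10J}\le2^N$.
\item For each $i\le J$, $\;g^+(N_{e+2})+\sum_{i<j\le J^+}K_j^+\le s_i$.
\end{enumerate}
\end{fact}

\begin{proof}
From $2^{b_e}\le N_{e+b_e}\le2^N$ we get $J\le\log N$. For $i\le J$ we have
$b_e/2^i\ge\sqrt{b_e}$, so $s_i\ge N'$. Also,
$K_i\le N_{e+\lfloor b_e/2^i\rfloor+4J+5}$. Raising to the power $10J$ takes at
most $J+1$ further applications of $f$, and $b_e/2+5J+6\le b_e$. This proves
the first part. Each term in the second part is at most $N_r$, where
$r=e+\lfloor(b_e+1)/2^{i+1}\rfloor+4J^++6$. The sum is therefore at most
$N_{r+1}$. Finally, $r+1\le e+\lfloor b_e/2^i\rfloor$, because
$b_e/2^{i+1}\ge\sqrt{b_e}/2\ge4J^++9$.
\end{proof}

\paragraph{States.}
A \emph{state} is a triple $\sigma=(W,N,P)$, where $W$ is a world and $P$ is a
finite set of points that contains $A(W)$ and $D(P)$. A world $V$
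\emph{extends} $\sigma$ if it agrees with $W$ on $P$ and at all arities up to
$12N$. The strings in $A(V)-A(W)$ are then called \emph{new}.

Each level is \emph{live} until it is declared dead. A slot, and each string in
it, is \emph{$i$-low} if its level is live and less than $i$. A finite set $Y$
of points \emph{justifies} a string $z$ of a slot $(h,u)$ in $V$ if
\begin{itemize}
\item $z$ is the unique member of $A(V)$ in that slot, and
\item $M_h^V(u)$ has an accepting path that lies in $Y$.
\end{itemize}
If $V$ extends $\sigma$, we say that $Y$ is \emph{$i$-closed in $V$ over
$\sigma$} if it justifies every $i$-low new string in $D(P\cup Y)$.

A live level $i\le J$ is \emph{vulnerable} at $\sigma$ if there are a world $V$
extending $\sigma$ and a set $Y$ with $\len(Y)\le K_i$ such that $Y$ is
$i$-closed in $V$ over $\sigma$, and on some input $M_i^V$ has two accepting
paths that lie in~$Y$.

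We begin with the state $(W,N_0,\emptyset)$ in which all polynomials of $W$ are
zero.

\begin{description}
\item[Stage $e$:] The current state is $(W,N,P)$, with $\|P\|\le2^{4N}$.
\begin{description}
\item[Phase 1:] While some level $i$ is vulnerable, do the following. Choose
witnesses $V$ and $Y$. Using Lemma~\ref{l:flip}, delete from $V$ all new
strings outside $D(P\cup Y)$, keeping the values on $P\cup Y$. Replace $W$ by
the result and $P$ by $P\cup Y\cup D(P\cup Y)$. Declare level $i$ dead. We say
that $Y$ has been \emph{planted}.
\item[Phase 2:] Now $\|P\|\le2^{4N}+2JK_1\le2^{5N}$. Replace the current state
$\sigma$ by the state $\sigma'$ of Lemma~\ref{l:code}.
\end{description}
\item[End of stage $e$.]
\end{description}

\begin{lemma}\label{l:code}
Let $\sigma=(W,N,P)$ be a state with $\|P\|\le2^{5N}$ at which no level is
vulnerable. There is a state $\sigma'=(\Omega,N',P')$, where $\Omega$ extends
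$\sigma$, $P\subseteq P'$, and $\|P'\|\le2^{4N'}$, with the following
properties.
\begin{enumerate}
\item[(a)] Every new string of $\Omega$ belongs to a slot and is justified by
$P'$ in $\Omega$.
\item[(b)] For each $i\le J$, every $Y$ with $\len(Y)\le N'$ has a superset
$Y^*$ with $\len(Y^*)\le g(N')$ that is $i$-closed in $\Omega$ over $\sigma$.
\item[(c)] Let $i\le J$ be live, let $N<|x|\le N'$, and let the slot $(i,x)$ be
disjoint from $A(\Omega)$. If $V$ extends $\sigma'$, $Y$ is $i$-closed in $V$
over $\sigma'$, and $\len(Y)\le s_i$, then no accepting path of $M_i^V(x)$ lies
in~$Y$.
\end{enumerate}
\end{lemma}

We complete the proof of the theorem before proving this lemma. Each arity is
eventually fixed, so the construction defines a world $\At$ that extends all of
its states. Let $A=A(\At)$, and let $M_i$ be unambiguous relative to $\At$.
Level $i$ never dies, since the values on a planted set are preserved. Choose
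$e_0$ so that, from stage $e_0$ on, $i\le J$ and no level below $i$ dies.

From then on, any string added to a slot of a live level $h\le i$ is justified
when it is added. In Phase~1 this holds because the planted set is $j$-closed
for some $j>i$, and in Phase~2 it holds by~(a). The justifying path is
preserved, and no second string is added to the slot. Only finitely many
strings were added before stage $e_0$. Hence, for all but finitely many $x$,
the slot $(i,x)$ contains at most one string of $A$, and it contains one only
if $M_i^\At$ accepts~$x$.

For the converse, suppose $N_e<|x|\le N_{e+1}$ with $e\ge e_0$, the machine
$M_i^\At$ accepts $x$, and the slot $(i,x)$ is disjoint from $A$. The points
queried on the accepting path have total length at most $N_{e+2}$. So this path
is also an accepting path in the world $\Omega^+$ of stage $e+1$. By (b) for
that stage, it lies in a set $Y^*$ with $\len(Y^*)\le g^+(N_{e+2})$ that is
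$i$-closed in $\Omega^+$ over the state $\sigma^+=(W^+,N_{e+1},P^+)$ reached
after Phase~1. Let $Y$ be the union of $Y^*$ and the sets planted in stage
$e+1$. By Fact~\ref{f:par}, $\len(Y)\le s_i$.

The set $Y$ is $i$-closed in $\Omega^+$ over the final state $\sigma'$ of
stage~$e$. Indeed, an $i$-low string added in Phase~1 of stage $e+1$ is
justified by a planted set. One added in Phase~2 that belongs to
$D(P'\cup Y)\subseteq D(P^+\cup Y^*)$ is justified by $Y^*$. This
contradicts (c) for stage~$e$.

Consequently, apart from a finite table, $L(M_i^\At)$ is accepted by the
machine that guesses a string of the slot $(i,x)$ and accepts if that string is
in $A$. This machine is unambiguous and runs in linear time.\hfill$\Box$

\bigskip\noindent
\textbf{Proof of Lemma~\ref{l:code}.}\quad
Throughout, ``new'' refers to $\sigma$.

\paragraph{A random world.}
Call a slot \emph{vacant} if its level is live and at most $J$, its order is in
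$(N,S_1]$, and it is disjoint from $A(W)$. Let $\mu$ be the number of vacant
slots. For each vacant slot $a$, independently choose a uniform string
$\kappa_a\in a-P$ and a fair bit $\beta_a$. The strings $\kappa_a$ with
$\beta_a=1$ are the \emph{keys}. Let $A(\Omega)$ consist of $A(W)$ and the
keys. At arities up to $12N$, let $\Omega$ equal $W$. Choose each of its other
polynomials independently and uniformly among those of degree at most two in
each variable that extend $A(\Omega)$ and agree with $W$ on $P$. Such
polynomials exist by Lemma~\ref{l:flip}.

Our algorithms are deterministic and computationally unbounded. They may
\emph{query} a point of $\Omega$, and they may \emph{inspect} a vacant slot,
thereby learning which key it contains, if any. A \emph{game} is an algorithm
with these properties:
\begin{itemize}
\item It eventually inspects every vacant slot $a$, and it announces a
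prediction of $\beta_a$ just before it first does so.
\item When it first inspects a slot of order $n$, it has queried at most
$2^{4n}$ points.
\end{itemize}
The game is \emph{won} if all predictions are correct. A slot $a$ is \emph{hit}
if $\kappa_a\in D(P\cup Q)$, where $Q$ is the set of points queried before the
first inspection of~$a$.

\begin{claim}\label{cl:game}
Every game is won with probability at least $2^{-\mu-1}$. The probability that
it is won and the orders of the hit slots sum to at least $k$ is at most
$2^{1-\mu-k}$.
\end{claim}

\begin{proof}
We reveal the randomness as the game proceeds. Let $Q$ be the set of points
queried so far. Suppose a query adds to $D(P\cup Q)$ a string $z$ of a vacant
slot $a$ that has been neither inspected nor hit. Before answering, we
\emph{test} whether $z=\kappa_a$, and if so we reveal $\beta_a$. An inspection
of $a$ reveals $\kappa_a$ and $\beta_a$.

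The tests and inspections determine $A(\Omega)\cap D(P\cup Q)$. Given all the
pairs $(\kappa_a,\beta_a)$, the distribution of the values on $Q$ depends only
on this intersection. This is because adding the polynomials in the proof of
Lemma~\ref{l:flip} is a bijection between the possible choices that preserves
those values. By Bayes' rule, given the history, the pairs of the slots that
are neither inspected nor hit remain independent. In each, $\beta_a$ is fair,
and $\kappa_a$ is independent of it and uniform on the untested strings
of~$a-P$.

A slot $a$ of order $n_a$ is tested at most $2^{4n_a}$ times. Each test
succeeds with conditional probability at most
$(2^{10n_a}-2^{5n_a}-2^{4n_a})^{-1}\le2^{-9n_a}$. Put $p_a=2^{-5n_a}$.

In a history without hits, each of the $\mu$ predictions is correct with
conditional probability $1/2$. So the probability of winning without a hit is
$2^{-\mu}$ times the probability of no hit in the process that sets each
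$\beta_a$ to its predicted value and leaves all other transition probabilities
unchanged. The latter probability is at least $1-\sum_ap_a\ge1/2$.

For the second bound, fix the set $H$ of hit slots and, for each of them, the
index of its successful test. Multiply the conditional probabilities of these
successes and of the correct predictions outside $H$, and then sum over the
indices. This shows that the game is won with hit set $H$ with probability at
most $2^{-\mu}\prod_{a\in H}2p_a$. The sum over all $H$ of total order at least
$k$ is at most
\[
2^{-\mu-k}\prod_a\bigl(1+2^{n_a+1}p_a\bigr)
\le2^{-\mu-k}\exp\Bigl(\sum_{n>N}4^n2^{1-4n}\Bigr)\le2^{1-\mu-k}.\qedhere
\]
\end{proof}

\paragraph{Looking for an accepting path.}
For a vacant slot $(i,x)$, the algorithm $\Eval(i,x)$ returns either an
accepting path of $M_i^\Omega(x)$ or $\bot$. It keeps the set $T$ of points
queried and the set $I$ of slots inspected during the call, including those of
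its subcalls. Every call begins with its own empty $T$ and $I$, so its behavior
depends only on $(i,x)$ and $\Omega$. A new string of a world is \emph{loose}
if it belongs to no slot in $I$. A \emph{candidate} is a triple $(V,Y,\pi)$
such that
\begin{enumerate}
\item[(C1)] $V$ extends $\sigma$ and agrees with $\Omega$ on $T$ and on every
slot in $I$,
\item[(C2)] $\len(Y)\le S_i$, and $\pi$ is an accepting path of $M_i^V(x)$ that
lies in $Y$, and
\item[(C3)] $V$ has at most $S_i$ loose strings, they all belong to
$D(P\cup T\cup Y)$, and $Y$ justifies in $V$ each of them that is $i$-low.
\end{enumerate}
The set of candidates is determined by what the call has learned. Choices among
them are made by a fixed rule.

\medskip\noindent
\textbf{Description of $\Eval(i,x)$.} Perform $3S_i+1$ rounds of the following
steps, in which ``candidate'' and ``loose'' refer to the beginning of the
round. If no round returns a path, return~$\bot$.
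\begin{enumerate}
\item Greedily form a list of candidates, with repetitions allowed, such that
no string outside $T$ is loose for two entries. Stop when the list has $S_i+1$
entries or cannot be extended.
\item For each entry $(V,Y,\pi)$, query all of $Y$. For each $i$-low slot that
contains a loose string of $V$, call $\Eval$ on the slot, then inspect it, and
query its key if it has one.
\item Query all of $D(P\cup T)-P$.
\item If the path of some entry is an accepting path in $\Omega$, return the
first such path.
\end{enumerate}
\textbf{End of description.}

\medskip
At the beginning of each round, $D(P\cup T)\subseteq P\cup T$. The slots in
Step~2 are vacant: by (C3) they are disjoint from $A(W)$, and a loose string
has length greater than $12N$ and either is a key in $T$ or has length at most
$\len(Y)\le S_1$. Let $q_i$ be the maximum number of points queried by a call
of level at most $i$, with $q_0=0$. Over a whole call, Step~3 at most doubles
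the number of points. So
$q_i\le2(3S_1+1)(S_1+1)S_1(q_{i-1}+2)$, and hence $q_J\le S_1^{5J}<2^N$.

The algorithm $\Main$ takes the vacant slots of order at most $N'$ in
nondecreasing order. On each it calls $\Eval$, inspects the slot, and queries
its key if there is one. Every inspection so far, at any depth of the
recursion, follows a completed call on the same slot, and $\Main$ predicts $1$
exactly if that call returned a path. Finally, $\Main$ inspects all remaining
vacant slots and predicts $0$ for them. Before it first inspects a slot of
order $n$, it queries at most $4^{\min(n,N')}2^N\le2^{3n}$ points. So $\Main$
is a game.

Call a slot \emph{evaluated} if $\Main$ calls $\Eval$ on it at some depth. If
$\Main$ is won, then
\begin{equation}\label{e:won}
\text{a vacant slot contains a key}\iff
\text{it is evaluated and $\Eval$ returns a path on it.}
\end{equation}
In that case, for a key $z$, let $\Pi(z)$ be the set of points queried on that
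path. If $z$ has order $n$, then $\len(\Pi(z))\le f(n)$.

\paragraph{Closures are small.}
Suppose $\Main$ is won. For an evaluated slot $(i,x)$, let
$(T_1,I_1),\ldots,(T_R,I_R)$ be the values of $(T,I)$ at the beginnings of the
rounds of $\Eval(i,x)$. We call this sequence a \emph{run} of level $i$ and
order $|x|$. For each $i\le J$ we also allow the \emph{trivial run} of level
$i$ and order $0$, which consists of the single pair $(\emptyset,\emptyset)$.

To \emph{close} a set $Y$ along a run of level $i$, start with $F=\emptyset$
and do the following for $r=1,\ldots,R$.
\begin{quote}
While some key $z\in D(P\cup T_r\cup Y)-F$ belongs to a slot outside $I_r$, add
the least such $z$ to $F$, and if $z$ is $i$-low, add $\Pi(z)$ to $Y$.
\end{quote}
Let $Y_r$ be the value of $Y$ after the $r$th pass, and let $Y^*=Y_R$.

\begin{claim}\label{cl:close}
There is an outcome in which $\Main$ is won and the following holds for every
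$\ell$ with $N\le\ell\le2S_1$. If $\len(Y)\le\ell$, then closing $Y$ along any
run of order at most $\ell$ gives $\len(Y^*)\le g(\ell)$ and
$\|F\|+\ell\le g(\ell)$.
\end{claim}

\begin{proof}
Fix $\ell$, and put $k_{J+1}=\ell$ and $k_h=f(f(k_{h+1}))$ for $h=J,\ldots,1$.
Level $h$ \emph{overflows} when the orders of the level-$h$ keys in $F$ sum to
more than $k_h$. As long as no level overflows, both quantities in the claim
are at most $\ell+Jk_1f(k_1)\le f(f(k_1))=g(\ell)$.

Suppose $\Main$ is won and, for some run and some $Y$, level $h$ is the first
to overflow. We give an algorithm $\mathcal A$ that repeats the closing process
up to that moment. It receives as advice the level $i$ of the run, its input
$x$ if there is one, the initial set $Y$, and the sets $\Pi(z)$ for the $i$-low
keys of level greater than $h$, in the order in which they are needed. Those
levels have not overflowed, so the advice has $O(Jk_{h+1}f(k_{h+1}))$ bits.
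Since $k_h\ge f(k_{h+1})^8$, there are at most $2^{k_h/2}$ advice strings.

The algorithm executes $\Eval(i,x)$ and pauses at the beginning of each round
to perform the corresponding pass. (For a trivial run it performs the single
pass.) It finds the keys by querying $Y$ and $D(P\cup T_r\cup Y)-P$. When it
needs $\Pi(z)$ for a key of level greater than $h$, it reads the advice. For a
key of level at most $h$, it makes a separate call of $\Eval$ on the key's
slot, without inspecting that slot afterward. These extra operations are not
recorded in the sets $T$ and $I$ of the paused call. Inside all calls,
$\mathcal A$ predicts as $\Main$ does.

With the correct advice, $\mathcal A$ makes at most $K_1$ outermost calls and
queries at most $2(K_1S_1^{5J}+K_1)\le2^N$ points. For arbitrary advice and
outcomes, let it stop if it would exceed $2^N$ points or if an instruction
cannot be carried out. Then, for each fixed advice string, $\mathcal A$
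followed by $\Main$ is a game.

In our outcome and with the correct advice, this game is won. Indeed,
$\mathcal A$ calls $\Eval$ only on evaluated slots, so its predictions are
correct by~(\ref{e:won}). Moreover, the slot of each level-$h$ key in $F$ is
hit. When such a key is found in pass $r$, its slot is outside $I_r$, and the
separate calls have inspected only slots of levels below~$h$. Thus the orders
of the hit slots sum to more than~$k_h$.

Apply Claim~\ref{cl:game} to each advice string, and sum over the advice, $h$,
and $\ell$. As $k_h\ge\ell$, the probability that $\Main$ is won and some
overflow occurs is at most
\[
2^{1-\mu}J\sum_{\ell\ge N}2^{-\ell/2}<2^{-\mu-1}.
\]
This is less than the probability that $\Main$ is won.
\end{proof}

Fix an outcome $\Omega$ as in Claim~\ref{cl:close}. Let $Q$ be the set of
points queried by $\Main$, which includes all keys, and let
$P'=P\cup Q\cup D(P\cup Q)$. Then $\sigma'=(\Omega,N',P')$ is a state, and
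$\|P'\|\le2^{5N}+2\cdot2^{3N'}\le2^{4N'}$. Property (a) follows
from~(\ref{e:won}). Property (b) follows by closing $Y$ along the trivial run
of level $i$, with $\ell=N'$. The slot in property (c) is evaluated, and
$\Eval$ returns $\bot$ on it. Since $N'\le s_i$, the next claim gives~(c).

\begin{claim}\label{cl:complete}
Let $(i,x)$ be an evaluated slot with $|x|\le s_i$ on which $\Eval$ returns
$\bot$. If $V$ extends $\sigma'$, $Y$ is $i$-closed in $V$ over $\sigma'$, and
$\len(Y)\le s_i$, then no accepting path of $M_i^V(x)$ lies in~$Y$.
\end{claim}

\begin{proof}
We use induction on $i$. Suppose $\pi$ is such a path. We will show that level
$i$ is vulnerable at~$\sigma$.

Let $L=A(V)-A(\Omega)$. By Lemma~\ref{l:flip}, we may assume
$L\subseteq D(P'\cup Y)-P'$. Then $L$ has at most $s_i$ strings, each of length
at most $s_i$, and $Y$ justifies the $i$-low ones. Close $Y$ along the run of
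$\Eval(i,x)$, which has $R=3S_i+1$ rounds, and let $(T_{R+1},I_{R+1})$ be the
final value of $(T,I)$. By Claim~\ref{cl:close} with $\ell=s_i$,
\[
\len(Y^*)\le S_i\qquad\text{and}\qquad\|F\cup L\|\le S_i.
\]

No string of $L$ belongs to a slot $(h,u)$ inspected in this call. For such a
slot is $i$-low, so $Y$ would justify the string. The slot would then contain
no key, and $\Eval(h,u)$ would return $\bot$ by~(\ref{e:won}). But $Y$ is
$h$-closed, an accepting path of $M_h^V(u)$ lies in $Y$, and both $|u|$ and
$\len(Y)$ are at most $s_i\le s_h$. This contradicts the induction hypothesis.

\smallskip\noindent
\emph{The path $\pi$ belongs to a candidate in every round.}
Obtain $V_r$ from $V$ by deleting all new strings outside
$D(P\cup T_r\cup Y_r)$, keeping the values on $P\cup T_r\cup Y_r$. We check
that $(V_r,Y_r,\pi)$ is a candidate in round $r$. We have $T_r\subseteq P'$,
the keys of the slots in $I_r$ belong to $T_r$, and those slots miss $L$. This
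gives (C1). Condition (C2) is clear. The loose strings of $V_r$ belong to
$F\cup L$. The $i$-low ones in $L$ are justified by $Y\subseteq Y_r$. For an
$i$-low loose key $z$, we have $\Pi(z)\subseteq Y_r\cap P'$, so its path is
accepting in $V_r$. It is also alone in its slot, since a string of $L$ in that
slot would not be justified. This gives (C3).

\smallskip\noindent
\emph{Some round makes no progress.}
Say that round $r$ makes \emph{progress} if
\begin{enumerate}
\item[(i)] a string of $F\cup L$ belongs to $T_{r+1}-T_r$, or
\item[(ii)] a slot in $I_{r+1}-I_r$ contains a string of $F\cup L$, or
\item[(iii)] $\rank(Y^*\mid P\cup T_{r+1})<\rank(Y^*\mid P\cup T_r)$.
\end{enumerate}
Each of these happens in at most $S_i$ rounds. Fix a round $r$ in which none
happens.

Since (i) fails, every loose string of $V_r$ outside $T_r$ is also outside
$T_{r+1}$. By Steps 2 and~3, it is therefore outside $D(P\cup T_r\cup Y')$ for
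each entry $(V',Y',\pi')$ of the list, and in particular it is loose for no
entry. So $(V_r,Y_r,\pi)$ could have been appended, which means that the list
has $S_i+1$ entries. The set $D(P\cup T_r\cup Y_r)-(P\cup T_r)$ has at most
$S_i$ members, and each is loose for at most one entry. Choose an entry
$(V',Y',\pi')$ for which none of them is loose.

Since (iii) fails and $Y'\subseteq T_{r+1}$, the sets $Y_r$ and $Y'$ are
independent over $P\cup T_r$. By (C1), a string that belongs to just one of
$A(V_r)$ and $A(V')$ is loose and outside $T_r$. So Lemma~\ref{l:merge}
applies. It gives a world $V^*$ extending $\sigma$, with
$A(V^*)=A(V_r)\cup A(V')$, that agrees with $V_r$ on $T_r\cup Y_r$ and with
$V'$ on $T_r\cup Y'$.

\smallskip\noindent
\emph{The world $V^*$ shows that level $i$ is vulnerable.}
Both $\pi$ and $\pi'$ are accepting paths of $M_i^{V^*}(x)$. They are distinct.
Otherwise $\pi$ would lie in $Y'\subseteq P'$, where $V$ agrees with $\Omega$,
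and Step~4 would have returned a path.

Let $Z$ be the least superset of $Y_r\cup Y'$ that includes $\Pi(z)$ for each
key $z\in D(P\cup Z)$ whose slot is in $I_r$. These keys are $i$-low, so $Z$ is
contained in the closure of $Y_r\cup Y'$ along the trivial run of level~$i$. By
Claim~\ref{cl:close}, $\len(Z)\le g(2S_i)=K_i$.

It remains to check that $Z$ is $i$-closed in $V^*$ over $\sigma$. Let $z$ be
an $i$-low new string of $V^*$ in $D(P\cup Z)$. If its slot is in $I_r$, then
$z$ is the key of that slot and is alone there. Also
$\Pi(z)\subseteq Z\cap T_r$, where $V^*$ agrees with $\Omega$, so $Z$ justifies
$z$. Otherwise, $z$ is justified by $Y_r$ in $V_r$ or by $Y'$ in $V'$, and the
justifying path is accepting in $V^*$. Its slot cannot contain loose strings of
both worlds, for Step~2 would then have inspected it and (ii) would hold. So
$z$ is alone in its slot in $V^*$, and again $Z$ justifies~$z$.

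Thus level $i$ is vulnerable at $\sigma$, contrary to the hypothesis of the
lemma.
\end{proof}

This completes the proof of Lemma~\ref{l:code}.\hfill$\Box$

\begin{remark}
Theorem~\ref{t:main} does not decide whether $\up=\ut(n)$ in the unrelativized
world. It shows that a separation would need a nonalgebrizing argument. Our
extension has degree two in each variable, and the proof uses this freedom. We
leave open whether the extension can be taken multilinear over all finite
fields at once.
\end{remark}

\section{Sparse Sets and Upward Separation for UP}\label{sec:sparse}

We now turn to the second question of~\cite{HR97}. By Book's translation
between unary and binary inputs~\cite{Boo74}, which preserves unambiguity,
$\ue^A=\ee^A$ if and only if every tally set in $\up^A$ is in $\p^A$. Upward
separation for UP thus asks whether a sparse set in $\up-\p$ yields a tally set
in $\up-\p$.

The first part of the theorem below adapts Watanabe's argument for bounded
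ambiguity~\cite{Wat88}. The second part shows that it cannot robustly be
extended. A similar boundary between bounded and unbounded growth, for the
number of accepting paths rather than the number of strings, appears in the
work of Carleton et al.~\cite{CCH26}.

\begin{theorem}\label{t:sparse}~
\begin{enumerate}
\item For every $A$ with $\ue^A=\ee^A$, each set in $\up^A$ that has a bounded
number of strings at each length is in $\p^A$.
\item For every nondecreasing unbounded $c:\mathbb N\to\mathbb N$, there is an
oracle $A$ such that $\ue^A=\ee^A$ and some $L\in\up^A-\p^A$ satisfies
$\|L^{\le n}\|\le c(n)$ for all~$n$.
\end{enumerate}
\end{theorem}

\begin{corollary}
There is a relativized world in which $\up-\p$ contains a sparse set but no
tally set. Hence UP does not robustly display upward separation.
\end{corollary}

\noindent
\textbf{Proof of Theorem~\ref{t:sparse}.}\quad
1. We use induction on the bound $k$, the case $k=0$ being trivial. Let
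$L\in\up^A$ have at most $k$ strings at each length. Given $1^n$, guess $k$
strings of length $n$ in increasing order, together with their accepting paths.
At most one guess succeeds. So a tally set in $\up^A$ records the lengths at
which $L$ has exactly $k$ strings, as well as the bits of those strings. This
tally set is in $\p^A$, which lets us recognize those lengths and decide $L$ on
them. The rest of $L$ is a $\up^A$ set with at most $k-1$ strings at each
length.

\smallskip
2. The oracle $A$ will be the join of a PSPACE-complete set and a set $B$. We
suppress the PSPACE-complete set in the notation. The test language is
\[
L=\{x\mid(\exists y)\,[\,|y|=|x|\ \wedge\ xy\in B\,]\}.
\]
Each $x$ will have at most one such $y$, so $L\in\up^A$. Let $M_j$ and $R_j$
now be enumerations of the nondeterministic and the deterministic
polynomial-time oracle machines, with time bounds $p_j(m)=m^j+j$. Initially $B$
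is empty, a counter $k$ equals $1$, and all indices are live. A stage may
\emph{record} finitely many computation paths, which later stages preserve.

\begin{description}
\item[Stage:] Choose a multiple $n$ of $10$ that exceeds its earlier values and
the lengths of all queries on recorded paths, and that satisfies
\[
p_k(n)<2^n,\qquad \|B\|+2^k\le c(n),\qquad k2^{k+1}2^{n/5}<2^n.
\]
Let $q=2^{n/10}$, and call a pair $(j,m)$ \emph{small} if $p_j(m)\le q$.
\begin{description}
\item[Case 1:] $R_k^B$ accepts some string of length $n$. Record that
computation, add nothing to $B$, and increase~$k$.
\item[Case 2:] $R_k^B$ rejects all strings of length $n$. For each
$x\in\Sigma^n$, choose $y_x\in\Sigma^n$ such that $R_k^B(x)$ does not query
$xy_x$. Let $U=\{xy_x\mid x\in\Sigma^n\}$. Treat the live indices $j\le k$ in
increasing order.
\begin{description}
\item[Case 2.1:] Some $X\subseteq U$ with $\|X\|\le2^{k-j+1}$ gives
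$M_j^{B\cup X}$ two accepting paths on one input. Add $X$ to $B$, record the
paths, declare $j$ dead, and end the stage without changing~$k$.
\item[Case 2.2:] There is no such $X$. Remove at most $2^{k+1}q^2$ strings from
$U$ so that, afterward, $M_j^{B\cup X}$ and $M_j^B$ agree on $1^m$ whenever
$(j,m)$ is small, $X\subseteq U$, and $\|X\|\le2^{k-j}$.
\end{description}
If the stage has not ended, then $U$ is still nonempty. Add one string
$xy_x\in U$ to $B$, record the computation of $R_k$ on $x$, and increase~$k$.
\end{description}
\item[End of stage.]
\end{description}

We must show that Case 2.2 can be carried out. At most $q$ values of $m$ make
$(j,m)$ small. Consider one of them. If $M_j^B$ accepts $1^m$, remove from $U$
the queries of one accepting path.

Otherwise, consider the accepting paths of $M_j^{B\cup X}(1^m)$ for all
$X\subseteq U$ with $\|X\|\le2^{k-j}$. The \emph{support} of such a path is the
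set of strings of $U$ that it queries with answer ``yes.'' Supports are
nonempty, since $M_j^B$ rejects. Take a maximal family of paths with pairwise
disjoint supports. We bound its size by a pair count like the one used
in~\cite{CHV93,HR97}. Each path queries strings from at most $q$ of the
supports, and $q(2q+2)<\binom{2q+2}{2}$. So among any $2q+2$ paths of the
family there would be two such that neither queries the support of the other.
Both would be accepting with the union of their supports added to $B$, and
Case~2.1 would apply. Hence the family has at most $2q+1$ paths. Remove their
supports from $U$, which costs at most $2^{k+1}q$ strings. By maximality, no
remaining $X$ with $\|X\|\le2^{k-j}$ makes $M_j$ accept~$1^m$.

The counter keeps a value $k$ for at most $k+1$ stages. When it is increased,
$R_k$ errs on $L$. So $L\notin\p^A$. The choice of $n$ gives the census bound.

Finally, let $M_j$ be unambiguous relative to $A$ and accept a tally set. Then
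$j$ never dies. From some stage on, $k\ge j$ and no index below $j$ dies. Each
such stage adds either nothing, or at most $2^{k-j}$ strings from the set $U$
left after $j$ was treated. It therefore preserves the answer of $M_j$ on $1^m$
whenever $(j,m)$ is small.

For all large $m$, the pair $(j,m)$ is small in none of the finitely many
earlier stages. Once it is small, it stays small. Hence $M_j$ gives the same
answer on $1^m$ if $B$ is replaced by its restriction to the lengths $2n$ with
$2^{n/10}<p_j(m)$. There are only $O(p_j(m)^{20})$ strings of those lengths. A
deterministic polynomial-time machine can query them all and then obtain the
answer from the PSPACE-complete set. Thus every tally set in $\up^A$ is in
$\p^A$, and $\ue^A=\ee^A$.\hfill$\Box$

\begin{thebibliography}{CFGS18}\small

\bibitem[All91]{All91}
E.~Allender. Limitations of the upward separation technique.
\emph{Mathematical Systems Theory}, 24:53--67, 1991.

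\bibitem[AW09]{AW09}
S.~Aaronson and A.~Wigderson. Algebrization: A new barrier in complexity
theory. \emph{ACM Transactions on Computation Theory}, 1(1), 2009.

\bibitem[Bar02]{Bar02}
B.~Barak. A probabilistic-time hierarchy theorem for ``slightly non-uniform''
algorithms. In \emph{Proc.\ RANDOM}, 2002.

\bibitem[BI87]{BI87}
M.~Blum and R.~Impagliazzo. Generic oracles and oracle classes. In
\emph{Proc.\ 28th FOCS}, 1987.

\bibitem[Boo74]{Boo74}
R.~Book. Tally languages and complexity classes. \emph{Information and
Control}, 26:186--193, 1974.

\bibitem[CCH$^+$26]{CCH26}
B.~Carleton, M.~Chavrimootoo, L.~Hemaspaandra, D.~Narv\'aez, C.~Taliancich, and
M.~Welsh. Linked fates: How small of an ambiguity increase can make the
difference between equaling and separating from P? arXiv:2606.20399, 2026.

\bibitem[CFGS18]{CFGS18}
A.~Chiesa, M.~Forbes, T.~Gur, and N.~Spooner. Spatial isolation implies zero
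knowledge even in a quantum world. In \emph{Proc.\ 59th FOCS}, 2018.

\bibitem[CHV93]{CHV93}
J.~Cai, L.~Hemachandra, and J.~Vysko\v{c}. Promises and fault-tolerant database
access. In \emph{Complexity Theory: Current Research}. Cambridge University
Press, 1993.

\bibitem[Coo73]{Coo73}
S.~Cook. A hierarchy for nondeterministic time complexity. \emph{Journal of
Computer and System Sciences}, 7:343--353, 1973.

\bibitem[FS89]{FS89}
L.~Fortnow and M.~Sipser. Probabilistic computation and linear time. In
\emph{Proc.\ 21st STOC}, 1989. Retraction in \emph{Proc.\ 29th STOC}, 1997.

\bibitem[FS04]{FS04}
L.~Fortnow and R.~Santhanam. Hierarchy theorems for probabilistic polynomial
time. In \emph{Proc.\ 45th FOCS}, 2004.

\bibitem[FS07]{FS07}
L.~Fortnow and R.~Santhanam. Time hierarchies: A survey. ECCC Report TR07-004,
2007.

\bibitem[FST05]{FST05}
L.~Fortnow, R.~Santhanam, and L.~Trevisan. Hierarchies for semantic classes. In
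\emph{Proc.\ 37th STOC}, 2005. See also ECCC Report TR04-098.

\bibitem[GLV25]{GLV25}
K.~Gajulapalli, Z.~Li, and I.~Volkovich. Oblivious complexity classes
revisited: Lower bounds and hierarchies. arXiv:2510.15268, 2025.

\bibitem[HH88]{HH88}
J.~Hartmanis and L.~Hemachandra. Complexity classes without machines: On
complete languages for UP. \emph{Theoretical Computer Science}, 58:129--142,
1988.

\bibitem[HH90]{HH90}
J.~Hartmanis and L.~Hemachandra. Robust machines accept easy sets.
\emph{Theoretical Computer Science}, 74(2), 1990.

\bibitem[HIS85]{HIS85}
J.~Hartmanis, N.~Immerman, and V.~Sewelson. Sparse sets in NP$-$P: EXPTIME
versus NEXPTIME. \emph{Information and Control}, 65(2/3), 1985.

\bibitem[HJ95]{HJ95}
L.~Hemaspaandra and S.~Jha. Defying upward and downward separation.
\emph{Information and Computation}, 121:1--13, 1995.

\bibitem[HR97]{HR97}
L.~Hemaspaandra and J.~Rothe. Unambiguous computation: Boolean hierarchies and
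sparse Turing-complete sets. \emph{SIAM Journal on Computing}, 26:634--653,
1997. arXiv:cs/9907033.

\bibitem[HS65]{HS65}
J.~Hartmanis and R.~Stearns. On the computational complexity of algorithms.
\emph{Transactions of the AMS}, 117:285--306, 1965.

\bibitem[KV87]{KV87}
M.~Karpinski and R.~Verbeek. Randomness, provability, and the separation of
Monte Carlo time and space. In \emph{Computation Theory and Logic}, LNCS 270,
1987.

\bibitem[MP07]{MP07}
D.~van Melkebeek and K.~Pervyshev. A generic time hierarchy with one bit of
advice. \emph{Computational Complexity}, 16:139--179, 2007.

\bibitem[Note17]{Note17}
A note on time hierarchies for reasonable semantic classes without advice.
arXiv:1711.11158, 2017.

\bibitem[Rac82]{Rac82}
C.~Rackoff. Relativized questions involving probabilistic algorithms.
\emph{Journal of the ACM}, 29:261--268, 1982.

\bibitem[RRW94]{RRW94}
R.~Rao, J.~Rothe, and O.~Watanabe. Upward separation for FewP and related
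classes. \emph{Information Processing Letters}, 52:175--180, 1994.

\bibitem[RV01]{RV01}
R.~Rettinger and R.~Verbeek. Monte-Carlo polynomial versus linear time: The
truth-table case. In \emph{Proc.\ 13th FCT}, 2001.

\bibitem[SFM78]{SFM78}
J.~Seiferas, M.~Fischer, and A.~Meyer. Separating nondeterministic time
complexity classes. \emph{Journal of the ACM}, 25:146--167, 1978.

\bibitem[Tar89]{Tar89}
G.~Tardos. Query complexity, or why is it difficult to separate
$\np^A\cap\mathrm{coNP}^A$ from $\p^A$ by random oracles $A$?
\emph{Combinatorica}, 9:385--392, 1989.

\bibitem[Val76]{Val76}
L.~Valiant. Relative complexity of checking and evaluating. \emph{Information
Processing Letters}, 5:20--23, 1976.

\bibitem[Wat88]{Wat88}
O.~Watanabe. On hardness of one-way functions. \emph{Information Processing
Letters}, 27:151--157, 1988.

\bibitem[\v{Z}\'ak83]{Zak83}
S.~\v{Z}\'ak. A Turing machine time hierarchy. \emph{Theoretical Computer
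Science}, 26:327--333, 1983.

\end{thebibliography}

\end{document}
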